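\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\diag}{diag}

\title{\bfseries Reflection algebra and domain walls\\ with a general reflecting end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
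\maketitle

\begin{abstract}
We compute the partition function of the six-vertex model with domain walls and one reflecting end for the general solution of the reflection equation, with any number of double rows and any number $L$ of columns. The functional equation and the multiple-contour integral found by Galleas and Lamers for diagonal reflection are both extended to this setting. The partition function is a sum of $2^L$ Pfaffians, and its integral representation can be evaluated at the homogeneous point. In general there is no determinant of Tsuchiya's form. A single determinant does appear when the column parameters are paired Bethe roots, and this proves Pozsgay's conjecture for the overlaps of the corresponding $XXZ$ Bethe vectors with arbitrary two-site states.
\end{abstract}

\tableofcontents

\section{Introduction}

Domain-wall boundaries entered the theory of integrable systems through Korepin's computation of the norms of Bethe vectors \cite{Kor}, and Izergin evaluated the resulting partition function as a determinant \cite{Ize}. Tsuchiya obtained a similar determinant when one side of the lattice is a reflecting end with a diagonal $\cK$-matrix \cite{Tsu}. For that model Galleas and Lamers derived a linear functional equation from Sklyanin's reflection algebra \cite{Skl} and solved it by a multiple-contour integral \cite[Theorems 1 and 2]{GL}.

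These results have been extended in several directions. The elliptic solid-on-solid model with diagonal reflection was treated by Filali \cite{Fil} and by Lamers \cite{Lam}, who also proved uniqueness for the functional equation. Triangular $\cK$-matrices on rectangular lattices lead to determinants as well, as shown by Foda and Zarembo in the rational case \cite{FZ} and by Hietala in the trigonometric case \cite{Hie}. The determinant of Yang et al.\ \cite{Yang} allows a non-diagonal $\cK$-matrix, but there the boundary spins are replaced by intertwining vectors adapted to $\cK$. In all these works the reflection is thus triangular in the basis in which the domain walls are imposed. The general solution of the reflection equation \cite{dVGR,GZ} has four non-zero entries. To our knowledge no closed formula has been given for it with ordinary domain walls.

The same obstacle is familiar from the study of quantum quenches, where the partition function is the overlap of a Bethe vector with a product of two-site states \cite{Poz14}. For diagonal $\cK$-matrices Brockmann et al.\ reduced the on-shell overlap to a Gaudin-like determinant \cite{BDWC}. Pozsgay conjectured the extension to all two-site states of the $XXZ$ chain \cite{Poz18}, and the boundary free energy found in \cite{PR} rests on this conjecture. Particular states were treated in \cite{JP}, and $U(1)$-symmetric ones more recently in \cite{QZ}. For the isotropic chain Gombor and Pozsgay \cite{GP} proved the on-shell formula by rotating $\cK$ to triangular form, which requires $SU(2)$ symmetry. They also computed the general off-shell overlap for one and two particles. For rational chains Gombor has shown that off-shell overlaps are sums of products of highest coefficients \cite{Gom21,Gom25}, and he noted in \cite{Gom21} that the existence of an off-shell determinant for general states was unclear.

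Here we remove the restriction on $\cK$. Theorem~\ref{th:fun} shows that the equation of \cite{GL} acquires an explicit source term, and that it still determines the partition function up to at most one constant. Theorem~\ref{th:main}, our main result, gives the partition function as a sum of Pfaffians and as a multiple integral. Proposition~\ref{pr:nodet} rules out a determinant of Tsuchiya's form, and Theorem~\ref{th:shell} establishes the on-shell formula conjectured in \cite{Poz18}.

Several ingredients are borrowed. The eigenbasis of the operator $\cB$ is the one used in the separation of variables \cite{Nic}. The factorization in Lemma~\ref{le:spec} is a trigonometric counterpart of Gombor's sum formula. The Pfaffian in Lemma~\ref{le:pf} is, up to normalization, the partition function of a triangular lattice, found by Kuperberg in a special case \cite{Kup} and in general in \cite{BFK,GGMW}. In the on-shell limit we follow \cite{Kor,JP} in regarding vacuum eigenvalues and their derivatives as independent variables.

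Section~\ref{sec:def} fixes the notation. The functional equation is derived in Section~\ref{sec:fun} and the partition function is computed in Section~\ref{sec:sol}. Determinants and overlaps are the subject of Section~\ref{sec:det}. Section~\ref{sec:end} contains some final comments, and the lemmas are proved in the appendices.

\section{Definitions and conventions}\label{sec:def}

\paragraph{The $\cR$-matrix.} Put $a(x)=\sinh(x+\gamma)$, $b(x)=\sinh x$ and $c=\sinh\gamma$, and assume $c\neq0$. We also write $g(x)=a(x)/b(x)$ and $\lambda^*=-\lambda-\gamma$. In the basis $\ket{+},\ket{-}$ of $\mathbb{C}^2$ the six-vertex solution of the Yang--Baxter equation is
\begin{equation}
\cR(x)=\begin{pmatrix}a(x)&0&0&0\\0&b(x)&c&0\\0&c&b(x)&0\\0&0&0&a(x)\end{pmatrix}.
\end{equation}

\paragraph{Monodromy matrices.} Given $\mu=(\mu_1,\dots,\mu_L)$, let
\begin{equation}
\tau(\lambda)=\cR_{0L}(\lambda-\mu_L)\cdots\cR_{01}(\lambda-\mu_1),\qquad
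\bar\tau(\lambda)=\cR_{01}(\lambda+\mu_1)\cdots\cR_{0L}(\lambda+\mu_L).
\end{equation}
Their entries in the auxiliary space $0$ are denoted by $A,B,C,D$ and $\bar A,\bar B,\bar C,\bar D$.

\paragraph{Reflection matrix.} The general solution of the reflection equation \cite{dVGR,GZ} is
\begin{equation}\label{K}
\cK(\lambda)=\begin{pmatrix}\kappa(\lambda)&k_+b(2\lambda)\\ k_-b(2\lambda)&\kappa(-\lambda)\end{pmatrix},\qquad
\kappa(\lambda)=\xi\cosh\lambda+\zeta\sinh\lambda,
\end{equation}
with arbitrary $\xi,\zeta,k_\pm\in\mathbb{C}$. We set
\begin{equation}
\varrho=k_+k_-,\qquad u(x)=\frac{\kappa(-x)}{b(2x)},\qquad \check\kappa(x)=\kappa(-x).
\end{equation}

\paragraph{Partition function.} The double-row monodromy matrix is
\begin{equation}
\cT(\lambda)=\tau(\lambda)\,\cK_0(\lambda)\,\bar\tau(\lambda)=\begin{pmatrix}\cA(\lambda)&\cB(\lambda)\\ \mathcal{C}(\lambda)&\cD(\lambda)\end{pmatrix}.
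\end{equation}
For $X=\{\lambda_1,\dots,\lambda_N\}$ put $\cB(X)=\cB(\lambda_1)\cdots\cB(\lambda_N)$. With $\ket{0}=\ket{+}^{\otimes L}$ and $\ket{\bar0}=\ket{-}^{\otimes L}$, the partition function of the $2N\times L$ lattice is
\begin{equation}\label{Z}
\cZ(X|\mu)=\bra{\bar0}\cB(X)\ket{0}.
\end{equation}
It is an entire function of all its variables. The model of \cite{Tsu,GL} has $N=L$, $k_\pm=0$ and $\kappa(\lambda)=\sinh(h+\lambda)$. That of \cite{Hie} has $k_-=0$.

We write $\mu_I=(\mu_i)_{i\in I}$, and $\hat\mu_j$ for $\mu$ with $\mu_j$ deleted. The set obtained from $X$ on replacing $\lambda_i$ by $\lambda_0$ is denoted by $X_i$. Finally,
\begin{equation}
f(\lambda,x)=a(\lambda-x)\,b(\lambda+x),\qquad F_X(x)=\prod_{\lambda\in X}f(\lambda,x),\qquad t_X(x)=\frac{F_X(x)}{F_X(-x)} .
\end{equation}

\paragraph{Reflection algebra.} For every $\cK$ in \eqref{K} one has \cite{Skl}
\begin{equation}\label{RA}
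\cR_{00'}(\lambda-\nu)\cT_0(\lambda)\cR_{00'}(\lambda+\nu)\cT_{0'}(\nu)=\cT_{0'}(\nu)\cR_{00'}(\lambda+\nu)\cT_0(\lambda)\cR_{00'}(\lambda-\nu).
\end{equation}
We use three standard facts. The operators $\cB(\lambda)$ commute with each other. The crossing relations
\begin{equation}\label{cross}
a(2\lambda)\cD(\lambda)-c\,\cA(\lambda)=b(2\lambda)\cA(\lambda^*),\qquad
a(2\lambda)\cA(\lambda)-c\,\cD(\lambda)=b(2\lambda)\cD(\lambda^*)
\end{equation}
hold; see \cite{Skl,Nic}, where $\lambda$ is shifted by $\gamma/2$. Lastly,
\begin{equation}\label{AB}
\cA(\lambda_0)\cB(X)=t_X(\lambda_0)\,\cB(X)\cA(\lambda_0)
-\sum_{i=1}^N\ \sum_{\nu\in\{\lambda_i,\lambda_i^*\}}\frac{c\,b(2\lambda_i)\,t_{X\setminus\lambda_i}(\nu)}{a(2\nu)\,b(\nu-\lambda_0)}\,\cB(X_i)\cA(\nu).
\end{equation}
This is Sklyanin's exchange relation, which depends only on \eqref{RA}. It is displayed in the proof of \cite[Theorem 1]{GL}, and we have eliminated $\cD$ from it using \eqref{cross}.

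\paragraph{Pfaffians.} For an antisymmetric $L\times L$ matrix $M$ and a vector $v\in\mathbb{C}^L$, put $n=\lfloor L/2\rfloor$ and
\begin{equation}\label{pf}
\pf(M;v)=\frac{1}{2^n n!}\sum_{\pi\in S_L}\operatorname{sgn}(\pi)\,v_{\pi(L)}^{\,L-2n}\prod_{m=1}^n M_{\pi(2m-1),\pi(2m)} .
\end{equation}
This is the Pfaffian of $M$ for even $L$, and the Pfaffian of $M$ bordered by $v$ for odd $L$. It equals $1$ for $L=0$. In terms of anticommuting variables it is the coefficient of $\theta_1\cdots\theta_L$ in
\begin{equation}\label{grass}
\Big(1+\sum_i v_i\theta_i\Big)\exp\Big(\sum_{i<j}M_{ij}\theta_i\theta_j\Big).
\end{equation}

\section{Algebraic-functional approach}

The derivation in \cite{GL} uses that $\ket{0}$ and $\bra{\bar0}$ are eigenvectors of $\cA$ and $\cD$. This fails as soon as $k_-\neq0$. The extra terms can nevertheless be expressed through partition functions with one column fewer.

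\subsection{Functional equations}\label{sec:fun}

\begin{lemma}[Elementary properties]\label{le:elem}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\cB'$ be the operator $\cB$ for the sites $1,\dots,L-1$. As a matrix in the space $L$,
\begin{equation}\label{block}
\cB(\lambda)=\begin{pmatrix}f(\lambda,\mu_L)\cB'(\lambda)&0\\ *&f(\lambda,-\mu_L)\cB'(\lambda)\end{pmatrix}.
\end{equation}
\item[(ii)] Let $P_{i,i+1}$ be the permutation operator and $S_i=P_{i,i+1}\cR_{i,i+1}(\mu_i-\mu_{i+1})/a(\mu_i-\mu_{i+1})$. Conjugation by $S_i$ interchanges $\mu_i$ and $\mu_{i+1}$ in $\tau$ and $\bar\tau$, and $S_i$ fixes $\ket{0}$ and $\bra{\bar0}$. In particular $\cZ$ is symmetric in $\mu$.
\item[(iii)] The substitution $(\mu,\kappa)\mapsto(-\mu,\check\kappa)$ preserves $\cZ$ and turns $\bra{\bar0}\cD(\lambda)\cB(X)\ket{0}$ into $\bra{\bar0}\cB(X)\cA(\lambda)\ket{0}$.
\item[(iv)] For $k_+\neq0$, $\cZ$ equals $k_+^{N-L}$ times its value at $(k_+,k_-)=(1,\varrho)$.
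\end{enumerate}
\end{lemma}

Now put $\alpha(\lambda)=\prod_{j=1}^La(\lambda-\mu_j)a(\lambda+\mu_j)$ and define
\begin{align}
Y_\pm(\lambda|X)={}&\alpha(\lambda)\,\kappa(\pm\lambda)\,\cZ(X|\mu)\nonumber\\
&+k_-c\,b(2\lambda)\,\alpha(\lambda)\sum_{j=1}^L\frac{F_X(\mp\mu_j)}{a(\lambda\mp\mu_j)}\prod_{l\neq j}g(\pm\mu_l\mp\mu_j)\;\cZ(X|\hat\mu_j).\label{Y}
\end{align}

\begin{lemma}[Boundary vectors]\label{le:Y}
We have $\bra{\bar0}\cB(X)\cA(\lambda)\ket{0}=Y_+(\lambda|X)$ and $\bra{\bar0}\cD(\lambda)\cB(X)\ket{0}=Y_-(\lambda|X)$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{ap:A}.

\begin{theorem}\label{th:fun}
For all $N,L\geq0$ and every $\cK$-matrix \eqref{K}, the partition function satisfies
\begin{align}
&\frac{c\,Y_-(\lambda_0|X)+b(2\lambda_0)\,Y_-(\lambda_0^*|X)}{a(2\lambda_0)}-t_X(\lambda_0)\,Y_+(\lambda_0|X)\nonumber\\
&\qquad+\sum_{i=1}^N\ \sum_{\nu\in\{\lambda_i,\lambda_i^*\}}\frac{c\,b(2\lambda_i)\,t_{X\setminus\lambda_i}(\nu)}{a(2\nu)\,b(\nu-\lambda_0)}\,Y_+(\nu|X_i)=0.\label{FE}
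\end{align}
Suppose further that $e^\gamma$ is not a root of unity and that $\xi+\zeta\neq0$. Regard \eqref{FE} as an equation for a symmetric meromorphic function of $X$, the functions $\cZ(X|\hat\mu_j)$ being given. Then the solution is unique if $N<L$. If $N\geq L$, the solutions form an affine space of dimension at most one.
\end{theorem}

\begin{proof}
Place \eqref{AB} between $\bra{\bar0}$ and $\ket{0}$. On the left, use the second relation in \eqref{cross} to write $\cA(\lambda_0)$ in terms of $\cD(\lambda_0)$ and $\cD(\lambda_0^*)$. Lemma~\ref{le:Y} then gives \eqref{FE}. The statement on uniqueness is proved in Appendix~\ref{ap:B}.
\end{proof}

\begin{remark}
For $k_-=0$ the second line of \eqref{Y} is absent. If also $k_+=0$ and $N=L$, then \eqref{FE} is the equation of \cite[Theorem 1]{GL}.
\end{remark}

\subsection{The partition function $\cZ$}\label{sec:sol}

By Lemma~\ref{le:elem}(iv) we may take $k_+=1$ and $k_-=\varrho$, and we do so in the next three lemmas. For $k_+\neq0$ the commuting operators $\cB(\lambda)$ are generically diagonalizable, which makes the dependence of $\cZ$ on $X$ explicit.

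\begin{lemma}[Spectral expansion]\label{le:spec}
For generic $\mu$ there are unique coefficients $C_\sigma(\mu)$, independent of $X$ and $N$, such that
\begin{equation}\label{spec}
\cZ(X|\mu)=\prod_{\lambda\in X}b(2\lambda)\sum_{\sigma\in\{\pm\}^L}C_\sigma(\mu)\prod_{i=1}^LF_X(\sigma_i\mu_i).
\end{equation}
They are invariant under simultaneous permutations of $\sigma$ and $\mu$. Write $G_\pm=C_{(\pm,\dots,\pm)}$, with $G_\pm=1$ for $L=0$. If $I=\{i:\sigma_i=+\}$ and $J=\{j:\sigma_j=-\}$, then
\begin{equation}\label{fact}
C_\sigma(\mu)=G_+(\mu_I)\,G_-(\mu_J)\prod_{i\in I,\,j\in J}g(\mu_i-\mu_j).
\end{equation}
Moreover $G_-$ is obtained from $G_+$ by the substitution $(\mu,\kappa)\mapsto(-\mu,\check\kappa)$.
\end{lemma}

\begin{lemma}[Recurrence]\label{le:rec}
For $\mu=(\mu_1,\dots,\mu_L)$ and one further variable $\nu$,
\begin{equation}\label{rec}
\frac{G_+(\mu,\nu)}{\prod_{j}g(\nu+\mu_j)}=u(\nu)\,G_+(\mu)+\sum_{j=1}^L\frac{\varrho\,c}{a(\nu+\mu_j)}\prod_{l\neq j}g(\mu_j-\mu_l)\;G_+(\hat\mu_j).
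\end{equation}
\end{lemma}

The proofs are given in Appendix~\ref{ap:C}. To solve \eqref{rec} we introduce, for $s,s'\in\{\pm\}$, the kernel
\begin{equation}\label{Pi}
\Pi^{ss'}(x,y)=\frac{b(x-y)}{b(sx+s'y)}\left[ss'\,u(x)u(y)+\frac{\delta_{ss'}\,\varrho\,c}{a(sx+s'y)}\right].
\end{equation}
It satisfies $\Pi^{s's}(y,x)=-\Pi^{ss'}(x,y)$.

\begin{lemma}[Extreme coefficients]\label{le:pf}
For $s=\pm$,
\begin{equation}\label{G}
G_s(\mu)=\prod_{i<j}\frac{a(s\mu_i+s\mu_j)}{b(\mu_i-\mu_j)}\;\pf\big(\Pi^{ss}(\mu_i,\mu_j);\,s\,u(\mu_i)\big).
\end{equation}
\end{lemma}

This is shown in Appendix~\ref{ap:D}.

\subsubsection{Multiple integral representation}

Let $n=\lfloor L/2\rfloor$ and define
\begin{align}
H(x_1,\dots,x_L)=\sum_{\sigma\in\{\pm\}^L}&\ \prod_{i=1}^LF_X(\sigma_ix_i)\prod_{i<j}a(\sigma_ix_i+\sigma_jx_j)\nonumber\\
&\times\big(\sigma_Lu(x_L)\big)^{L-2n}\prod_{m=1}^n\Pi^{\sigma_{2m-1}\sigma_{2m}}(x_{2m-1},x_{2m}).\label{H}
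\end{align}

\begin{theorem}\label{th:main}
Let $\cK$ be any matrix \eqref{K} with $k_+\neq0$, let $N,L\geq0$, and put $\beta(X)=k_+^{N-L}\prod_{\lambda\in X}b(2\lambda)$. Then, as meromorphic functions of $\mu$,
\begin{align}
\cZ(X|\mu)&=\beta(X)\sum_{\sigma\in\{\pm\}^L}C_\sigma(\mu)\prod_{i=1}^LF_X(\sigma_i\mu_i),\label{main}\\
C_\sigma(\mu)&=\prod_{i<j}\frac{a(\sigma_i\mu_i+\sigma_j\mu_j)}{b(\mu_i-\mu_j)}\;\pf\big(\Pi^{\sigma_i\sigma_j}(\mu_i,\mu_j);\,\sigma_iu(\mu_i)\big).\label{C}
\end{align}
The function $H$ is holomorphic on $\Omega^L$, where $\Omega=\{x:|\operatorname{Im}x|<\pi/2\}$. For all $\mu\in\Omega^L$, distinct or not,
\begin{equation}\label{int}
\cZ(X|\mu)=\frac{\beta(X)}{2^n\,n!}\oint_\Gamma\cdots\oint_\Gamma\prod_{i=1}^L\frac{\dd x_i}{2\pi\ii}\;\frac{\prod_{i<j}b(x_j-x_i)}{\prod_{i,j}b(x_i-\mu_j)}\;H(x_1,\dots,x_L),
\end{equation}
where $\Gamma\subset\Omega$ is a positively oriented simple closed contour enclosing all the $\mu_j$.
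\end{theorem}

\begin{proof}
There are three steps.

\emph{Step 1: the coefficients.} Lemmas~\ref{le:elem}(iv) and \ref{le:spec} give \eqref{main}, with $C_\sigma$ as in \eqref{fact}. Both sides of \eqref{C} are invariant under simultaneous permutations of $\sigma$ and $\mu$, so we may assume that the indices in $I$ precede those in $J$. Put $v_i=\sigma_iu(\mu_i)$. For $i\in I$ and $j\in J$, formula \eqref{Pi} gives $\Pi^{+-}(\mu_i,\mu_j)=v_iv_j$.

Let $V_I=\sum_{i\in I}v_i\theta_i$ and $V_J=\sum_{j\in J}v_j\theta_j$. The mixed entries contribute $V_IV_J$ to the exponent in \eqref{grass}, and
\[
(1+V_I+V_J)\,e^{V_IV_J}=(1+V_I)(1+V_J).
\]
Hence the Pfaffian in \eqref{C} is the product of the two Pfaffians \eqref{G} belonging to $I$ and to $J$. The prefactor in \eqref{C} is the product of their prefactors and of $\prod_{i\in I,j\in J}g(\mu_i-\mu_j)$. Thus \eqref{C} agrees with \eqref{fact}.

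\emph{Step 2: regularity of $H$.} The denominators $a(sx+s'y)$ in \eqref{Pi} are cancelled by the second product in \eqref{H}. For $s'=-s$ the first factor of \eqref{Pi} is the constant $s$. The only possible singularities of $H$ in $\Omega^L$ are therefore simple poles along $x_i=0$ and along $x_{2m-1}+x_{2m}=0$.

The pole at $x_i=0$ comes from the factor $\sigma_iu(x_i)$. Everything multiplying this factor depends on $\sigma_i$ only through $\sigma_ix_i$, so the residues for $\sigma_i=\pm$ cancel.

The pole at $x_{2m}=-x_{2m-1}$ occurs only for $\sigma_{2m-1}=\sigma_{2m}=s$, and the residue of $\Pi^{ss}$ there is odd in $s$. The other factors are symmetric in $sx_{2m-1}$ and $sx_{2m}$, and on the pole this unordered pair does not depend on $s$. These residues cancel too, so $H$ is holomorphic.

\emph{Step 3: residues.} In $\Omega$ the function $b(x-\mu_j)$ vanishes only at $x=\mu_j$. Take generic $\mu$. Because of the numerator in \eqref{int}, only the residues at $x_i=\mu_{\pi(i)}$ with $\pi\in S_L$ contribute. The multiple integral is thus
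\[
\frac{1}{\prod_{i<j}b(\mu_i-\mu_j)}\sum_{\pi\in S_L}\operatorname{sgn}(\pi)\,H(\mu_{\pi(1)},\dots,\mu_{\pi(L)}).
\]
By \eqref{pf} this is $2^nn!$ times the sum in \eqref{main}. Both sides of \eqref{int} are holomorphic for $\mu_j$ inside $\Gamma$, so the identity extends to all such $\mu$.
\end{proof}

\begin{remark}
The case $k_+=0$ follows by continuity, and for $N\geq L$ one may simply substitute it. The homogeneous partition function is obtained by putting $\lambda_i=\lambda$ and $\mu_j=\mu$ in the integrand of \eqref{int}, and the value $\mu=0$ is allowed.
\end{remark}

\subsection{Determinant representations}\label{sec:det}

\paragraph{Triangular reflection.} For $\varrho=0$, Lemmas~\ref{le:spec} and \ref{le:rec} give
\[
C_\sigma=\prod_i\sigma_iu(\mu_i)\prod_{i<j}g(\sigma_i\mu_i+\sigma_j\mu_j).
\]
Since $g(x+y)=[\cosh(2x+\gamma)-\cosh(2y+\gamma)]/[\cosh2x-\cosh2y]$, each term of \eqref{main} contains a Vandermonde determinant. By linearity in the rows, $\cZ$ equals
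\[
\frac{\beta(X)\prod_iu(\mu_i)}{\prod_{i<j}(\cosh2\mu_i-\cosh2\mu_j)}\,
\det\Big[\sum_{s=\pm}s\,F_X(s\mu_i)\cosh^{L-j}(2s\mu_i+\gamma)\Big]_{i,j=1}^L .
\]
This is a determinant for the models of \cite{Tsu,Hie}; compare \cite{GP}.

\paragraph{General reflection.} Put $z(\lambda)=\cosh(2\lambda+\gamma)$. Tsuchiya's formula has the shape
\begin{equation}\label{shape}
\cZ=\frac{\prod_ib(2\lambda_i)}{\prod_{i<j}\big(z(\lambda_i)-z(\lambda_j)\big)}\,\det\big[\chi_i(\lambda_j)\big]_{i,j=1}^N ,
\end{equation}
where the functions $\chi_i$ may depend on $\mu$ and $\cK$. This shape is lost already on the $4\times2$ lattice.

\begin{proposition}\label{pr:nodet}
Let $N=L=2$, $k_+\neq0$, and let $\mu$ be generic. If \eqref{shape} holds for some functions $\chi_1,\chi_2$, then $\varrho\,\big[\varrho+2u(\mu_1)u(\mu_2)\cosh(\mu_1+\mu_2)\big]=0$.
\end{proposition}

\begin{proof}
Put $z_i^s=\cosh(2s\mu_i-\gamma)$, so that $f(\lambda,s\mu_i)=\frac12(z(\lambda)-z_i^s)$. By \eqref{main}, the determinant in \eqref{shape} is a polynomial $p$ in $z(\lambda_1),z(\lambda_2)$ with
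\[
p(z_1^+,z_1^-)=0,\qquad p(z_1^{-\sigma_1},z_2^{-\sigma_2})=\mathrm{const}\cdot\frac{\sigma_1\sigma_2\,C_\sigma}{z_1^{\sigma_1}-z_2^{\sigma_2}} ,
\]
where the constant is non-zero and independent of $\sigma$. The Pl\"ucker relation for $2\times2$ determinants therefore gives
\[
\frac{C_{++}C_{--}}{(z_1^+-z_2^+)(z_1^--z_2^-)}=\frac{C_{+-}C_{-+}}{(z_1^+-z_2^-)(z_1^--z_2^+)} .
\]
Insert \eqref{C}, and write $U=u(\mu_1)u(\mu_2)$ and $w=\mu_1+\mu_2$. The relation becomes
\[
(Ua(w)+\varrho c)(Ua(-w)+\varrho c)=U^2a(w)a(-w).
\]
The claim follows from $a(w)+a(-w)=2c\cosh w$.
\end{proof}

\paragraph{Paired Bethe roots.} A determinant of another kind exists for every $\cK$ once $\mu$ solves the Bethe equations
\begin{equation}\label{BE}
t_X(\mu_i)=t_i^*(\mu)\coloneqq\prod_{j\neq i}S(\mu_i-\mu_j),\qquad S(x)=\frac{g(-x)}{g(x)}=\frac{b(x-\gamma)}{b(x+\gamma)} .
\end{equation}
The function $\varphi=S'/S$ is even. Given $\nu_1,\dots,\nu_n$, put $\varphi^\pm_{jl}=\varphi(\nu_j-\nu_l)\pm\varphi(\nu_j+\nu_l)$, and for $y\in\mathbb{C}^n$ define
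\begin{equation}
\sG^\pm(y)_{jl}=\delta_{jl}\Big(y_j-\sum_{p=1}^n\varphi^+_{jp}\Big)+\varphi^\pm_{jl},\qquad
r(\nu)=-\frac{c\,\det\cK(\nu)}{b(2\nu)^2}.
\end{equation}

\begin{theorem}\label{th:shell}
Let $k_+\neq0$ and $L=2n\geq2$, and let $\mu=(\nu_1,\dots,\nu_n,-\nu_1,\dots,-\nu_n)$ satisfy \eqref{BE}. Assume that $F_X(\mu_i)\neq0$, and that $\mu_i-\mu_j\not\equiv0,\pm\gamma$ modulo $\ii\pi$ for $i\neq j$. Put $m_j=t_X'(\nu_j)/t_X(\nu_j)$. Then
\begin{equation}\label{shell}
\cZ(X|\mu)=\beta(X)\prod_{j=1}^nr(\nu_j)F_X(\nu_j)F_X(-\nu_j)\prod_{j<l}\ \prod_{s,s'=\pm}g(s\nu_j+s'\nu_l)\;\det\sG^+(m).
\end{equation}
\end{theorem}

\begin{proof}
For independent variables $t_1,\dots,t_L$ let
\[
P(\mu;t)=\sum_\sigma C_\sigma(\mu)\prod_{i:\,\sigma_i=+}t_i .
\]
By \eqref{main}, $\cZ=\beta(X)\prod_iF_X(-\mu_i)\,P(\mu;t)$ at $t_i=t_X(\mu_i)$.

\emph{Step 1: a vanishing identity.} On sequences of symmetric functions in $L=0,1,2,\dots$ variables consider the shuffle product
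\[
(U\star V)(\mu)=\sum_{I\sqcup J=\{1,\dots,L\}}U(\mu_I)V(\mu_J)\prod_{i\in I,\,j\in J}g(\mu_i-\mu_j).
\]
It is associative, with unit $\mathbf{1}=(1,0,0,\dots)$. For $N=0$ we have $\cZ=\delta_{L,0}$, so \eqref{spec} and \eqref{fact} say that $G_+\star G_-=\mathbf{1}$. The component of $G_+$ of degree zero is $1$, so the geometric series provides a two-sided inverse of $G_+$. Hence $G_-\star G_+=\mathbf{1}$ as well.

Since $S(x)S(-x)=1$, we have $\prod_{i\in I}t_i^*=\prod_{i\in I,j\in J}g(\mu_j-\mu_i)/g(\mu_i-\mu_j)$. It follows that
\begin{equation}\label{van}
P(\mu;t^*(\mu))=(G_-\star G_+)(\mu)=0\qquad\text{for generic }\mu .
\end{equation}

\emph{Step 2: the paired limit.} Write $\bar\jmath=n+j$ and substitute
\[
\mu_j=\nu_j,\qquad \mu_{\bar\jmath}=-\nu_j+\epsilon_j,\qquad t_{\bar\jmath}=t_j^{-1}(1+\epsilon_jy_j)\qquad(1\leq j\leq n).
\]
By \eqref{C}, the only singularities of $C_\sigma$ near $\epsilon=0$ are simple poles along $\epsilon_j=0$, present when $\sigma_j=\sigma_{\bar\jmath}=s$. They come from the single entry $\Pi^{ss}(\mu_j,\mu_{\bar\jmath})$. Using $c\,[u(\nu)u(-\nu)+\varrho]=r(\nu)$ we find
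\begin{equation}\label{res}
\operatorname*{Res}_{\epsilon_j=0}C_\sigma(\mu)=s\,r(\nu_j)\prod_{l\neq j,\bar\jmath}g(\sigma_l\mu_l+\nu_j)\,g(\sigma_l\mu_l-\nu_j)\;C_{\sigma'}(\mu'),
\end{equation}
where the primes indicate that $j$ and $\bar\jmath$ are deleted. As $t_jt_{\bar\jmath}=1$ at $\epsilon_j=0$, the residues for $s=\pm$ cancel in $P$. Thus $P$ is holomorphic in $(\epsilon,t_1,\dots,t_n,y)$ near $\epsilon=0$, for $t_j\neq0$.

Let $Q(y)$ be its value at $\epsilon=0$ and $t_j=t_j^*(\nu,-\nu)$. This polynomial has degree at most one in each $y_j$. The monomial $y_1\cdots y_n$ is accompanied by $\epsilon_1\cdots\epsilon_n$ and requires $\sigma_{\bar\jmath}=+$ for all $j$, so only $\sigma=(+,\dots,+)$ contributes to it. By \eqref{res} its coefficient is
\[
q=\prod_jr(\nu_j)\prod_{j<l}\prod_{s,s'}g(s\nu_j+s'\nu_l).
\]
Since $t_X(-x)=1/t_X(x)$, the choice $t_i=t_X(\mu_i)$ corresponds to $y_j\to m_j$ as $\epsilon\to0$. In view of \eqref{BE}, it remains to prove that $Q(y)=q\det\sG^+(y)$.

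\emph{Step 3: the zeroes of $Q$.} From \eqref{BE},
\[
t_j^*t_{\bar\jmath}^*=\prod_{l\neq j}\frac{S(\nu_j-\nu_l)\,S(\nu_j+\nu_l-\epsilon_l)}{S(\nu_j-\nu_l-\epsilon_j+\epsilon_l)\,S(\nu_j+\nu_l-\epsilon_j)}
=1+\sum_{l}\varphi^+_{jl}(\epsilon_j-\epsilon_l)+O(\epsilon^2).
\]
Take $\epsilon=\delta v$, where all $v_j\neq0$, and let $\delta\to0$ in \eqref{van}. This gives $Q(y)=0$ at $y_j=\sum_l\varphi^+_{jl}(v_j-v_l)/v_j$. In other words, $Q(y)=0$ whenever $\sG^+(y)$ has a null vector with no zero component.

The desired identity does not involve $X$, and both sides are continuous in $\nu$ and $\gamma$. We may therefore assume $\varphi^+_{jl}\neq0$ for $j\neq l$. Fix $l$, and take the $y_j$ with $j\neq l$ generic. Then $\det\sG^+(y)$ has degree one in $y_l$. At its zero there is a null vector with $v_l=1$, whose other components are found by solving the rows $j\neq l$. These components are rational functions of the $y_j$. They are not identically zero, because $v_j\sim-\varphi^+_{jl}/R$ when all the $y_j$ with $j\neq l$ equal $R\to\infty$.

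Hence $Q$ vanishes at the zero of $\det\sG^+$, and $Q/\det\sG^+$ is independent of $y_l$. This holds for every $l$, so the ratio is constant. The coefficient of $y_1\cdots y_n$ shows that the constant is $q$.
\end{proof}

\paragraph{Overlaps.} The crossing symmetry $\cR^{t_0}(x)=-\sigma^y_0\cR(x^*)\sigma^y_0$ gives, for even $L$, the relations $\bar B(\lambda)=-B(\lambda^*)$ and $\bar D(\lambda)=A(\lambda^*)$. Therefore $\cB(\lambda)=\bra{++}\tau_0(\lambda)\tau_{0'}(\lambda^*)\ket{\Psi(\lambda)}$, where
\[
\ket{\Psi(\lambda)}=\cK_{12}(\lambda)\ket{++}-\cK_{11}(\lambda)\ket{+-}+\cK_{22}(\lambda)\ket{-+}-\cK_{21}(\lambda)\ket{--}.
\]
Let $\mathsf{B}(x)$ and $\mathsf{C}(x)$ be the upper and lower off-diagonal entries of
\[
\cR_{01}(\lambda_1-x)\cR_{02}(\lambda_1^*-x)\cdots\cR_{0,2N-1}(\lambda_N-x)\cR_{0,2N}(\lambda_N^*-x),
\]
and let $\ket{\mathrm{vac}}=\ket{+}^{\otimes2N}$. Collecting the vertices in \eqref{Z} by columns, we obtain
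\[
\cZ(X|\mu)=\bra{\mathrm{vac}}\mathsf{C}(\mu_1)\cdots\mathsf{C}(\mu_L)\ \ket{\Psi(\lambda_1)}\otimes\cdots\otimes\ket{\Psi(\lambda_N)} .
\]
Equations \eqref{BE} are the Bethe equations of this periodic chain of length $2N$. For paired roots the Gaudin determinant splits into two blocks, and the norm formula of \cite{Kor} reads
\begin{align*}
\mathcal{N}&\coloneqq\bra{\mathrm{vac}}\prod_i\mathsf{C}(\mu_i)\prod_i\mathsf{B}(\mu_i)\ket{\mathrm{vac}}\\
&=c^{2n}\prod_iF_X(\mu_i)F_X(-\mu_i)\prod_{i\neq j}g(\mu_i-\mu_j)\,\det\sG^+(m)\det\sG^-(m).
\end{align*}
If $\mathcal{N}\neq0$, Theorem~\ref{th:shell} yields
\begin{equation}\label{overlap}
\frac{\cZ^2}{\mathcal{N}}=\beta(X)^2\prod_{j=1}^n\frac{\big(\det\cK(\nu_j)\big)^2}{b(2\nu_j)^2\,b(2\nu_j+\gamma)\,b(2\nu_j-\gamma)}\;\frac{\det\sG^+(m)}{\det\sG^-(m)} .
\end{equation}
At $\lambda_i=-\gamma/2$ the chain is the homogeneous $XXZ$ chain, and $\ket{\Psi(-\gamma/2)}$ runs through all of $\mathbb{C}^2\otimes\mathbb{C}^2$ as $\xi,\zeta,k_\pm$ vary. The modulus of \eqref{overlap} is then the factorized overlap formula conjectured in \cite{Poz18}. For the N\'eel state it reduces to the result of \cite{BDWC}.

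\section{Concluding remarks}\label{sec:end}

The two theorems of \cite{GL} do not need a diagonal reflection matrix or the condition $N=L$. For general $\cK$ the functional equation becomes inhomogeneous, and the solution is the Pfaffian sum \eqref{main} or, equivalently, the integral \eqref{int}. The off-diagonal weights enter the coefficients only through the product $\varrho$, in the last term of \eqref{Pi}. On shell, all dependence on the reflecting end other than the prefactor $\beta(X)$ is carried by $\det\cK$.

Some questions are left open. Theorem~\ref{th:shell} does not cover Bethe vectors with unpaired roots at $0$ or $\ii\pi/2$, although Theorem~\ref{th:main} applies to them by continuity. Proposition~\ref{pr:nodet} excludes determinants of the form \eqref{shape} only. We have also not considered the elliptic model of \cite{Fil,Lam}, where one would need an elliptic version of Lemma~\ref{le:pf}.

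\appendix

\section{Properties of the double-row operators}\label{ap:A}

\begin{proof}[Proof of Lemma~\ref{le:elem}]
(i) We have $\cT(\lambda)=\cR_{0L}(\lambda-\mu_L)\cT'(\lambda)\cR_{0L}(\lambda+\mu_L)$. For a single site, $A=\diag(a,b)$, $D=\diag(b,a)$ and $B=c\ket{-}\bra{+}$. In the upper right entry of $\cT$, the operator $\cB'$ is multiplied by
\[
\diag(a,b)(\lambda-\mu_L)\,\diag(b,a)(\lambda+\mu_L)=\diag\big(f(\lambda,\mu_L),f(\lambda,-\mu_L)\big).
\]
All the other terms are multiples of $\ket{-}\bra{+}$ at site $L$.

(ii) The first statement is the Yang--Baxter equation. The second holds because $\cR$ acts as $a$ on two equal spins.

(iii) Consider the anti-automorphism given by transposition followed by conjugation with $\sigma^x$, in all spaces. It fixes each $\cR_{0j}$ and exchanges the diagonal entries of $\cK$. Since it reverses products, it sends $\cT$ to the same matrix with $(\mu,\kappa)$ replaced by $(-\mu,\check\kappa)$. In the auxiliary space it exchanges the diagonal entries and keeps the off-diagonal ones in place. In the quantum space it preserves the matrix element between $\bra{\bar0}$ and $\ket{0}$. The claim follows.

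(iv) The four terms of
\[
\cB=\cK_{12}A\bar D+\cK_{11}A\bar B+\cK_{22}B\bar D+\cK_{21}B\bar B
\]
increase the number of minus spins by $0,1,1,2$. Hence $k_+^pk_-^{p'}$ can occur in $\cZ$ only if $N-p+p'=L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:Y}]
By Lemma~\ref{le:elem}(iii) it suffices to treat $Y_-$. We have $\bra{\bar0}C(\lambda)=0$, and $\bra{\bar0}$ is an eigenvector of $D(\lambda)$ and $\bar D(\lambda)$ with eigenvalues $\prod_ja(\lambda-\mu_j)$ and $\prod_ja(\lambda+\mu_j)$. Thus
\begin{equation}\label{DW}
\bra{\bar0}\cD(\lambda)\cB(X)\ket{0}=\alpha(\lambda)\kappa(-\lambda)\cZ(X|\mu)+k_-b(2\lambda)\prod_ja(\lambda-\mu_j)\;W(\lambda),
\end{equation}
where $W(\lambda)=\bra{\bar0}\bar B(\lambda)\cB(X)\ket{0}$. Every term of $\bar B$ contains an odd number of weights $c$, so $e^{(L-1)\lambda}W$ is a polynomial of degree at most $L-1$ in $e^{2\lambda}$. By Lemma~\ref{le:elem}(ii), $W$ is symmetric in $\mu$.

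Separating the site $L$, we have
\[
\bar B(\lambda)=\bar A'(\lambda)\otimes c\ket{-}\bra{+}+\bar B'(\lambda)\otimes\diag(b,a)(\lambda+\mu_L).
\]
At $\lambda=\mu_L^*$ the second term annihilates $\bra{\bar0}$, so that
\[
\bra{\bar0}\bar B(\mu_L^*)=c\prod_{l<L}b(\mu_l-\mu_L-\gamma)\,\bra{-\cdots-+}.
\]
By \eqref{block} and symmetry,
\[
W(\mu_j^*)=c\prod_{l\neq j}b(\mu_l-\mu_j-\gamma)\,F_X(\mu_j)\,\cZ(X|\hat\mu_j).
\]
Lagrange interpolation at these $L$ points gives
\[
W(\lambda)=c\sum_jF_X(\mu_j)\,\cZ(X|\hat\mu_j)\prod_{l\neq j}a(\lambda+\mu_l)\,g(\mu_j-\mu_l).
\]
Substitution in \eqref{DW} produces $Y_-$.
\end{proof}

\section{Uniqueness}\label{ap:B}

The difference $W$ of two solutions satisfies \eqref{FE} with $Y_\pm(\lambda|X)$ replaced by $\alpha(\lambda)\kappa(\pm\lambda)W(X)$. As observed in \cite{GL}, exchanging $\lambda_0$ with $\lambda_i$ gives further equations. Let $W_j$ be the value of $W$ on $\{\lambda_0,\dots,\lambda_N\}\setminus\{\lambda_j\}$. Then $\sum_{j=0}^NM_{ij}W_j=0$ for $0\leq i\leq N$, where
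\begin{align*}
M_{ii}&=\frac{c\,\alpha(\lambda_i)\kappa(-\lambda_i)+b(2\lambda_i)\alpha(\lambda_i^*)\kappa(-\lambda_i^*)}{a(2\lambda_i)}-\alpha(\lambda_i)\kappa(\lambda_i)\prod_{l\neq i}\frac{g(\lambda_l-\lambda_i)}{g(\lambda_l+\lambda_i)},\\
M_{ij}&=\sum_{\nu\in\{\lambda_j,\lambda_j^*\}}\frac{c\,b(2\lambda_j)\,\alpha(\nu)\kappa(\nu)}{a(2\nu)\,b(\nu-\lambda_i)}\prod_{l\neq i,j}\frac{g(\lambda_l-\nu)}{g(\lambda_l+\nu)}\qquad(j\neq i).
\end{align*}
Put $\lambda_j=(j+1)R$, divide column $j$ by $2^{-2L-1}(\xi+\zeta)e^{(2L+1)\lambda_j}$, and let $R\to+\infty$. Recall that $g(x)\to e^{\pm\gamma}$ as $\operatorname{Re}x\to\pm\infty$. The off-diagonal entries tend to zero because of the factor $1/b(\nu-\lambda_i)$. In $M_{ii}$ the first term tends to $1$ and the second to $e^{2L\gamma}e^{-2i\gamma}$. The limit is therefore
\[
\diag\big(1-e^{2(L-i)\gamma}\big)_{i=0}^N .
\]
If $N<L$, it follows that $M$ is generically invertible and that $W=0$. If $N\geq L$, the generic rank of $M$ is at least $N$. Two non-zero solutions $W$ and $W'$ then satisfy $W_0/W'_0=W_j/W'_j$ for every $j$. So $W/W'$ is unchanged when any one of its arguments is replaced by $\lambda_0$, and it is constant. \qed

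\section{Eigenvectors of $\cB$}\label{ap:C}

\begin{proof}[Proof of Lemma~\ref{le:spec}]
Order the basis vectors $\ket{\sigma}$ lexicographically, reading from site $L$ down to site $1$, with $+$ before $-$. By \eqref{block}, $\cB(\lambda)$ is lower triangular, with diagonal entries
\[
E_\sigma(\lambda)=b(2\lambda)\prod_if(\lambda,\sigma_i\mu_i).
\]
For generic $\mu$ these are $2^L$ distinct functions. The commuting operators $\cB(\lambda)$ thus have common eigenvectors $\ket{\psi_\sigma}=\ket{\sigma}+(\text{later vectors})$, with dual basis $\bra{\phi_\sigma}=\bra{\sigma}+(\text{earlier vectors})$. This gives \eqref{spec} with
\[
C_\sigma=\langle\bar0|\psi_\sigma\rangle\langle\phi_\sigma|0\rangle .
\]

Take all the $\lambda_i$ equal and let $N$ vary. A Vandermonde determinant then shows that the functions $X\mapsto\prod_{\lambda\in X}E_\sigma(\lambda)$ are linearly independent. Hence the $C_\sigma$ are unique. Their symmetry and the relation between $G_-$ and $G_+$ now follow from Lemma~\ref{le:elem}(ii) and (iii).

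Since $\bra{\phi_{+\cdots+}}=\bra{0}$ and $\ket{\psi_{-\cdots-}}=\ket{\bar0}$, we have $G_+=\langle\bar0|\psi_{+\cdots+}\rangle$ and $G_-=\langle\phi_{-\cdots-}|0\rangle$. By \eqref{block},
\[
\ket{\psi_{\sigma',-}}=\ket{\psi_{\sigma'}}\otimes\ket{-},\qquad \bra{\phi_{\sigma',+}}=\bra{\phi_{\sigma'}}\otimes\bra{+}.
\]
Therefore $\langle\bar0|\psi_\sigma\rangle=G_+(\mu_I)$ if the sites in $I$ come first, and $\langle\phi_\sigma|0\rangle=G_-(\mu_J)$ if the sites in $J$ come first.

To compare these two orderings, suppose $(\sigma_i,\sigma_{i+1})=(+,-)$, and let $\tilde\sigma,\tilde\mu$ be obtained by interchanging $i$ and $i+1$. By Lemma~\ref{le:elem}(ii), $S_i\ket{\psi_\sigma(\mu)}$ is a multiple of $\ket{\psi_{\tilde\sigma}(\tilde\mu)}$. The vector $\ket{\tilde\sigma}$ precedes $\ket{\sigma}$, so it does not occur in $\ket{\psi_\sigma(\mu)}$. The multiple is thus $\bra{\tilde\sigma}S_i\ket{\sigma}=1/g(\mu_i-\mu_{i+1})$. As $\bra{\bar0}S_i=\bra{\bar0}$, we get
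\[
\langle\bar0|\psi_{\tilde\sigma}(\tilde\mu)\rangle=g(\mu_i-\mu_{i+1})\,\langle\bar0|\psi_\sigma(\mu)\rangle .
\]
Moving each site of $I$ past each site of $J$ shows that $\langle\bar0|\psi_\sigma\rangle=G_+(\mu_I)\prod_{i\in I,j\in J}g(\mu_i-\mu_j)$ when $J$ comes first. This proves \eqref{fact} for that ordering, and by symmetry for all orderings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:rec}]
Let $\ket{\psi}$ and $E$ be the eigenvector and eigenvalue with $\sigma=(+,\dots,+)$ on $L$ sites. Regard the space $0'$ in \eqref{RA} as a site $L+1$. The upper right entry of \eqref{RA} in the space $0$ then reads
\[
\cB(\lambda|\mu,\nu)\,\cT_{L+1}(\nu)=\cT_{L+1}(\nu)\,\cB(\lambda|\mu,-\nu).
\]
By \eqref{block}, $\ket{\psi}\otimes\ket{-}$ is an eigenvector of $\cB(\lambda|\mu,-\nu)$ with eigenvalue $E(\lambda)f(\lambda,\nu)$. Hence
\[
\cT_{L+1}(\nu)\,\ket{\psi}\otimes\ket{-}=E(\nu)\ket{\psi}\otimes\ket{+}+\cD(\nu)\ket{\psi}\otimes\ket{-}
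\]
is an eigenvector of $\cB(\lambda|\mu,\nu)$ with the same eigenvalue. It is $E(\nu)$ times the normalized eigenvector $\ket{\psi_{+\cdots+}}$ on $L+1$ sites. Therefore
\[
G_+(\mu,\nu)=\frac{\bra{\bar0}\cD(\nu)\ket{\psi}}{E(\nu)},\qquad E(\nu)=b(2\nu)\prod_ja(\nu-\mu_j)\,b(\nu+\mu_j).
\]
By Lemma~\ref{le:Y}, the numerator is the coefficient of $\prod_{\lambda\in X}E(\lambda)$ in the spectral expansion of $Y_-(\nu|X)$. Inserting \eqref{spec} in \eqref{Y} and using linear independence, we see that this coefficient is given by \eqref{Y} with each $\cZ$ replaced by $G_+$ and the factors $F_X(\mu_j)$ omitted. Division by $E(\nu)$ gives \eqref{rec}.
\end{proof}

\section{Solution of the recurrence}\label{ap:D}

Here we prove Lemma~\ref{le:pf}. Let $\mathcal{P}(\mu)$ be the right-hand side of \eqref{G} for $s=+$. It is symmetric in $\mu$ and equals $1$ for $L=0$, so it suffices to show that it satisfies \eqref{rec}. Take $\mu$ generic, and let $\pf_{L+1}$ be the Pfaffian in the variables $(\mu,\nu)$. The left-hand side of \eqref{rec} for $\mathcal{P}$ is
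\[
\Phi(\nu)=\prod_{i<j}\frac{a(\mu_i+\mu_j)}{b(\mu_i-\mu_j)}\ \prod_{j}\frac{b(\mu_j+\nu)}{b(\mu_j-\nu)}\ \pf_{L+1}.
\]
Each term of $\pf_{L+1}$ contains exactly one of the factors $u(\nu)$ and $\Pi^{++}(\mu_j,\nu)$. Consequently $\Phi(\nu+\ii\pi)=-\Phi(\nu)$, and $\Phi\to0$ as $\operatorname{Re}\nu\to\pm\infty$.

There is no pole at $\nu=\mu_j$, because the Pfaffian is antisymmetric in its variables. There is none at $\nu=-\mu_j$, because of the prefactor. Modulo $\ii\pi$, only simple poles at $\mu_j^*$, $0$ and $\ii\pi/2$ remain. The right-hand side of \eqref{rec} has the same antiperiodicity, decay and poles. By Liouville's theorem it is enough to compare the singular parts.

\paragraph{The poles $\nu=\mu_j^*$.} By symmetry take $j=L$. The singular terms are those containing $\Pi^{++}(\mu_L,\nu)$, and its cofactor is the Pfaffian in $\hat\mu_L$. The singular part of $\Phi$ is thus
\[
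\frac{\varrho\,c\,\mathcal{P}(\hat\mu_L)}{a(\nu+\mu_L)}\prod_{l<L}\frac{a(\mu_l+\mu_L)}{b(\mu_l-\mu_L)}\,\frac{b(\mu_l-\mu_L-\gamma)}{b(\mu_l+\mu_L+\gamma)}
=\frac{\varrho\,c\,\mathcal{P}(\hat\mu_L)}{a(\nu+\mu_L)}\prod_{l<L}g(\mu_L-\mu_l),
\]
as required.

\paragraph{The poles $\nu=0$ and $\nu=\ii\pi/2$.} At these points $b(\mu_j-\nu)/b(\mu_j+\nu)$ takes a value $\varepsilon$ independent of $j$, namely $\varepsilon=1$ and $\varepsilon=-1$ respectively. Let $V=\sum_{j\leq L}u(\mu_j)\theta_j$, and let $\omega$ be the exponent in \eqref{grass} for the first $L$ variables. The singular part of \eqref{grass} for $L+1$ variables is
\[
u(\nu)\,e^{\omega}\big[1+\varepsilon(1+V)V\big]\theta_{L+1}=u(\nu)\,e^\omega(1+\varepsilon V)\,\theta_{L+1}.
\]
The term $\varepsilon V$ contributes to the top coefficient exactly when $L$ is odd. Hence the singular part of $\pf_{L+1}$ is $\varepsilon^Lu(\nu)\pf_L$. The second product in $\Phi$ equals $\varepsilon^L$, so the singular part of $\Phi$ is $u(\nu)\mathcal{P}(\mu)$. This proves \eqref{G} for $s=+$.

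\paragraph{The case $s=-$.} The substitution $(\mu,\kappa)\mapsto(-\mu,\check\kappa)$ sends $u(\mu_i)$ to $-u(\mu_i)$ and $\Pi^{++}(\mu_i,\mu_j)$ to $-\Pi^{--}(\mu_i,\mu_j)$. It also reverses the sign of each $b(\mu_i-\mu_j)$. The total sign produced is $(-1)^{\lfloor L/2\rfloor+L(L-1)/2}=1$. Formula \eqref{G} for $s=-$ therefore follows from the last statement of Lemma~\ref{le:spec}. \qed

\begin{thebibliography}{99}

\bibitem{Kor} V.~E. Korepin. Calculation of norms of Bethe wave functions. \emph{Commun. Math. Phys.} 86:391--418, 1982.

\bibitem{Ize} A.~G. Izergin. Partition function of the six-vertex model in a finite volume. \emph{Sov. Phys. Dokl.} 32:878, 1987.

\bibitem{Tsu} O.~Tsuchiya. Determinant formula for the six-vertex model with reflecting end. \emph{J. Math. Phys.} 39:5946--5951, 1998.

\bibitem{Skl} E.~K. Sklyanin. Boundary conditions for integrable quantum systems. \emph{J. Phys. A} 21:2375--2389, 1988.

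\bibitem{GL} W.~Galleas and J.~Lamers. Reflection algebra and functional equations. arXiv:1405.4281.

\bibitem{Fil} G.~Filali. Elliptic dynamical reflection algebra and partition function of SOS model with reflecting end. \emph{J. Geom. Phys.} 61:1789--1796, 2011.

\bibitem{Lam} J.~Lamers. Integral formula for elliptic SOS models with domain walls and a reflecting end. arXiv:1510.00342.

\bibitem{FZ} O.~Foda and K.~Zarembo. Overlaps of partial N\'eel states and Bethe states. arXiv:1512.02533.

\bibitem{Hie} L.~Hietala. Exact results for the six-vertex model with domain wall boundary conditions and a partially reflecting end. arXiv:2104.05389.

\bibitem{Yang} W.-L. Yang, X.~Chen, J.~Feng, K.~Hao, B.-Y. Hou, K.-J. Shi and Y.-Z. Zhang. Determinant formula for the partition function of the six-vertex model with a non-diagonal reflecting end. arXiv:1107.5627.

\bibitem{dVGR} H.~J. de Vega and A.~Gonz\'alez-Ruiz. Boundary $K$-matrices for the six vertex and the $n(2n-1)$ $A_{n-1}$ vertex models. \emph{J. Phys. A} 26:L519, 1993.

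\bibitem{GZ} S.~Ghoshal and A.~Zamolodchikov. Boundary $S$-matrix and boundary state in two-dimensional integrable quantum field theory. \emph{Int. J. Mod. Phys. A} 9:3841, 1994.

\bibitem{Poz14} B.~Pozsgay. Overlaps between eigenstates of the $XXZ$ spin-$1/2$ chain and a class of simple product states. arXiv:1309.4593.

\bibitem{BDWC} M.~Brockmann, J.~De Nardis, B.~Wouters and J.-S. Caux. A Gaudin-like determinant for overlaps of N\'eel and $XXZ$ Bethe states. arXiv:1401.2877.

\bibitem{Poz18} B.~Pozsgay. Overlaps with arbitrary two-site states in the $XXZ$ spin chain. arXiv:1801.03838.

\bibitem{PR} B.~Pozsgay and O.~R\'akos. Exact boundary free energy of the open $XXZ$ chain with arbitrary boundary conditions. arXiv:1804.09992.

\bibitem{JP} Y.~Jiang and B.~Pozsgay. On exact overlaps in integrable spin chains. arXiv:2002.12065.

\bibitem{QZ} X.~Qian and X.~Zhang. Generalized integrable boundary states in $XXZ$ and $XYZ$ spin chains. arXiv:2601.16605.

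\bibitem{GP} T.~Gombor and B.~Pozsgay. On factorized overlaps: algebraic Bethe ansatz, twists, and separation of variables. arXiv:2101.10354.

\bibitem{Gom21} T.~Gombor. On exact overlaps for $\mathfrak{gl}(N)$ symmetric spin chains. arXiv:2110.07960.

\bibitem{Gom25} T.~Gombor. Derivations for the MPS overlap formulas of rational spin chains. arXiv:2505.20234.

\bibitem{Nic} G.~Niccoli. Non-diagonal open spin-$1/2$ $XXZ$ quantum chains by separation of variables: complete spectrum and matrix elements of some quasi-local operators. \emph{J. Stat. Mech.} P10025, 2012.

\bibitem{Kup} G.~Kuperberg. Symmetry classes of alternating-sign matrices under one roof. \emph{Ann. of Math.} 156:835--866, 2002.

\bibitem{BFK} R.~E. Behrend, I.~Fischer and C.~Koutschan. Diagonally symmetric alternating sign matrices. arXiv:2309.08446.

\bibitem{GGMW} A.~Garbali, J.~de Gier, W.~Mead and M.~Wheeler. Symmetric functions from the six-vertex model in half-space. arXiv:2312.14348.

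\end{thebibliography}

\end{document}
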